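\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Het}{\mathbb{H}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ece}{\mathcal{E}_{\varepsilon}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tM}{\tilde{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{A short proof of multiplicity $1$ for the Allen--Cahn minmax
in positive Ricci curvature}}
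\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bellettini proved that, in a closed Riemannian manifold of dimension $n+1\geq 3$ with
positive Ricci curvature, the one-parameter Allen--Cahn minmax produces a minimal
hypersurface of multiplicity $1$. We give a short proof, valid for all $n\geq 2$. Given a
minimal hypersurface $M$, possibly singular, we perturb the distance to $M$ by a small
multiple of a logarithmic cutoff and slide the one-dimensional Allen--Cahn solution across
the level sets of the resulting function. One change of variables shows that the energy of
this path stays a fixed amount below twice the area of $M$, for every value of the
Allen--Cahn parameter. No gradient flow and no analysis of the cut locus are needed.
\end{abstract}

\section{Introduction}

Guaraco \cite{Gua} constructed a minimal hypersurface in any closed Riemannian manifold
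$N^{n+1}$, $n\geq 2$, as a limit of mountain pass solutions of the Allen--Cahn equation. The
passage to the limit rests on work of Hutchinson, Tonegawa and Wickramasekera
\cite{HT,Ton,TW,Wic}. As in the Almgren--Pitts theory, the limit is a varifold, and its
components could in principle be counted more than once.

For the Almgren--Pitts minmax in positive Ricci curvature, higher multiplicity was excluded
through the work of Zhou \cite{Zhou1,Zhou2}, Ketover--Marques--Neves \cite{KMN} and
Ram\'{\i}rez-Luna \cite{Ram}. Dey \cite{Dey} showed that the two theories have the same
widths. For Allen--Cahn solutions of bounded energy and index, multiplicity $1$ in positive
Ricci curvature follows from fine estimates on the transition layers. These are due to
Chodosh--Mantoulidis \cite{CM} for $n=2$ and, in a recent preprint, to
Liu--Luo--Wang--Wei--Wei--Wu \cite{LLW} for $n\leq 6$, with even potentials. The following
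result, which covers every dimension, is due to Bellettini \cite{Bel}. Our purpose is to
give it a simpler proof.

\begin{thm}
\label{thm:mult1}
Let $N^{n+1}$, $n\geq 2$, be a closed Riemannian manifold with $\Ric_N>0$. Every limit
varifold of the Allen--Cahn minmax of \cite{Gua} is a smooth minimal hypersurface $M$ taken
with multiplicity $1$, where $\dim(\oM\setminus M)\leq n-7$. Moreover, $M$ is connected.
\end{thm}

As in \cite{Bel}, this has the following consequence.

\begin{thm}
\label{thm:two-sided}
The hypersurface $M$ in Theorem \ref{thm:mult1} is two-sided. In particular, $N$ contains a
smooth two-sided minimal hypersurface whose singular set has dimension at most $n-7$.
\end{thm}

\subsection{Strategy}

Both theorems come from an upper bound on the minmax value $c_\eps$, defined in
(\ref{eq:ceps}) below. The hypotheses are those of \cite[Theorem 1.3]{Bel}. The conclusion is
slightly stronger, with a supremum over all $\eps$ in place of $\limsup_{\eps\to 0}$.

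\begin{thm}
\label{thm:compare}
Let $N$ be as in Theorem \ref{thm:mult1} and let $M\subset N$ be a smooth minimal
hypersurface with $\dim(\oM\setminus M)\leq n-7$. Assume that $M$ is stationary in $N$, and
stable in some geodesic ball around each point of $\oM$. Then
\[
\sup_{\eps>0}c_\eps<2\Hn(M).
\]
\end{thm}

One has to join the constant $-1$ to the constant $+1$ by a path whose energy stays below
$2\Hn(M)$. The path in \cite{Bel} is assembled from several pieces. A punctured double copy
of $M$ is created, it is pushed away from $M$, the hole is closed, and a parabolic flow is
then run to reach $+1$. The flow is controlled by a barrier, whose construction in the
singular case involves the rectifiability of the cut locus, the distributional Laplacian of
the distance function and a mollification procedure. The recent equivariant version in
\cite{CGM} also uses a flow.

Our path is given by one formula:
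\begin{equation}
\label{eq:path}
u_t=\Het\Big(\frac{t-f}{\eps}\Big),\quad t\in[-\infty,+\infty],
\qquad\text{where}\qquad f=\dist(\cdot,\oM)-a\phi .
\end{equation}
Here $\Het$ is the one-dimensional solution and $a>0$ is small. The function
$\phi:N\to[0,1]$ is smooth, vanishes on a small disk $B\subset M$, and has small Dirichlet
energy on $M$. Neither $a$ nor $\phi$ depends on $\eps$.

The level set $\{f=r\}$ looks like two sheets at height $r+a\phi$, over the part of $M$ where
this height is positive. If $r\leq 0$, there are no sheets over $B$, which saves twice the
area of $B$. If $r>0$, the height is at least $a\phi$, and the area saved by the Ricci
curvature exceeds the cost of the slope $a\nabla\phi$. We never need to study the level sets
themselves. The identity (\ref{eq:identity}) below allows us to integrate the energy density
directly along the geodesics normal to $M$.

Several ingredients come from earlier work. Sweeping out by the distance to a singular minimal
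hypersurface, with the Heintze--Karcher inequality \cite{HK}, is due to Zhou \cite{Zhou1},
who builds on an observation of Gromov \cite{Gro}. Opening a hole in a doubled hypersurface
with a logarithmic cutoff is the idea behind the catenoid estimate of \cite{KMN}, and
\cite{Bel} uses a hole of small capacity in the Allen--Cahn setting. Composing $\Het$ with a
distance function is classical, see \cite{Mod,Gua}, and \cite{BW} for a sliding argument in
positive Ricci curvature. What we add is that the single function $f$ performs all the
deformations at once, together with the estimate in Proposition \ref{prop:key}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} states the background results. Section \ref{sec:distance} proves the
two standard facts about the distance function that we need. In Section \ref{sec:phi} we
choose $\phi$, and Section \ref{sec:level} contains the main estimate. The three theorems are
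deduced in Section \ref{sec:conclusion}. No result of \cite{Bel} is assumed.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $N$ is closed and connected, not necessarily orientable, and $\lambda>0$ is a
constant with $\Ric_N\geq\lambda$. Hypersurfaces are non-empty and embedded, but need not be
closed subsets of $N$. A set of negative dimension is empty. We say that $M$ is
\emph{stationary} if it has finite area and its multiplicity-$1$ varifold $|M|$ is stationary.
It is \emph{stable} in an open set $U$ if the second variation of area is non-negative for
variations compactly supported in $M\cap U$. The symbol $\nabla$ denotes the gradient of $N$.

\subsection{The Allen--Cahn minmax}
\label{sec:minmax}

Let $W$ be a double well potential as in \cite{Gua}, with non-degenerate minima
$W(\pm1)=0$, for instance $W(u)=(1-u^2)^2/4$ on $[-1,1]$. For $u\in W^{1,2}(N)$ set
\[
\Ece(u)=\frac{1}{2\sigma}\int_N \frac{\eps|\nabla u|^2}{2}+\frac{W(u)}{\eps},
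\qquad 2\sigma=\int_{-1}^1\sqrt{2W}.
\]
The minmax value is
\begin{equation}
\label{eq:ceps}
c_\eps=\inf_{\{u_t\}}\ \max_t\ \Ece(u_t),
\end{equation}
the infimum being over continuous paths in $W^{1,2}(N)$ from $-1$ to $+1$. It is attained by a
critical point $v_\eps$ of Morse index at most $1$. Every sequence $\eps_i\to0$ has a
subsequence along which the varifolds associated to $v_{\eps_i}$ converge to a stationary
integral varifold $V\neq0$. Any such \emph{limit varifold} has the following properties
\cite[Theorem B, Section 3 and Appendix B]{Gua}; the last one is from \cite[Theorem 1]{HT}.

\begin{itemize}
\item[(V1)] $\|V\|(N)=\lim_i c_{\eps_i}$.
\item[(V2)] The regular part $\reg V$ is a smooth minimal hypersurface with locally constant
integer multiplicity, and $\dim\sing V\leq n-7$.
\item[(V3)] For each $x\in N$ there is $r>0$ such that $\reg V$ is stable in
$B_r(x)\setminus\overline{B_s(x)}$ for all $s\in(0,r)$.
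\item[(V4)] Subsequentially, $v_{\eps_i}$ converges in $L^1$ to a function
$v_\infty\in BV(N;\{\pm1\})$ that is locally constant outside $\spt\|V\|$. The multiplicity of
$V$ is even at $\Hn$-a.e.\ point of $\spt\|V\|$ outside the reduced boundary of
$\{v_\infty=1\}$.
\end{itemize}

\subsection{The $1$-dimensional profile}

Let $\Het$ solve $\Het'=\sqrt{2W(\Het)}$ with $\Het(0)=0$. It is an increasing bijection from
$\R$ to $(-1,1)$, with $\Het'(r)\to0$ as $r\to\pm\infty$, and
$\int_\R(\Het')^2=\int_{-1}^1\sqrt{2W}=2\sigma$. Hence
\begin{equation}
\label{eq:rho}
\rho_\eps(r)=\frac{1}{2\sigma\eps}\,\Het'\Big(\frac r\eps\Big)^2
\qquad\text{satisfies}\qquad \int_\R\rho_\eps=1 .
\end{equation}

\subsection{Two facts on tangent cones}

Call $y\in\oM$ \emph{regular} if $\oM$ is a smooth embedded hypersurface near $y$. The
following classical results are needed only when $\oM\neq M$, so not for $n\leq 6$.

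\begin{itemize}
\item[(T1)] A non-zero stationary integral $n$-dimensional cone in $\R^{n+1}$, with vertex
$0$ and supported in $\{x_{n+1}\geq0\}$, is a multiple of the hyperplane $\{x_{n+1}=0\}$
\cite[36.5, 36.6 and 41.1]{Sim}.
\item[(T2)] If $M$ is as in Theorem \ref{thm:compare} and a tangent cone to $|M|$ at $y$ is a
multiple of a hyperplane, then $y$ is regular. This is the Schoen--Simon sheeting theorem
\cite[Theorem 1]{SS}: near $y$ the set $\oM$ is a finite union of ordered minimal graphs, and
those through $y$ coincide by the maximum principle.
\end{itemize}

\section{The distance function}
\label{sec:distance}

In Sections \ref{sec:distance}--\ref{sec:level}, $M$ is as in Theorem \ref{thm:compare} and
$d=\dist(\cdot,\oM)$. The next lemma and its proof are well known, see
\cite{Gro,Zhou1,Bel}.

\begin{lem}
\label{lem:nearest}
If $x\notin\oM$, every point $y\in\oM$ nearest to $x$ is regular.
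\end{lem}

\begin{proof}
Take $z$ on a minimizing geodesic from $y$ to $x$, with $0<\dist(z,y)<\inj(N)$. The open ball
of centre $z$ and radius $\dist(z,y)$ misses $\oM$, and its boundary is smooth and contains
$y$. So any tangent cone to $|M|$ at $y$ lies in a half-space. Apply (T1) and (T2).
\end{proof}

From now on we include in $M$ all regular points of $\oM$. This changes neither $\oM$ nor
$\Hn(M)$, and $M$ remains minimal by continuity. Stability will not be used again in the proof
of Theorem \ref{thm:compare}.

Let $\tM$ be the set of pairs $q=(y,\nu)$, where $y\in M$ and $\nu$ is a unit normal to $M$
at $y$. It is a double cover of $M$, and we write $dq$ for the lifted area measure. Put
\[
\gamma_q(s)=\exp_y(s\nu),\qquad
G=\{(q,s)\in\tM\times(0,\infty):\ d(\gamma_q(s))=s\}.
\]
If $(q,s)\in G$, then $d(\gamma_q(s'))=s'$ for all $s'\in[0,s]$. Since $d$ is $1$-Lipschitz,
it follows that
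\begin{equation}
\label{eq:gradd}
\nabla d=\dot\gamma_q(s)\quad\text{at }\gamma_q(s),\ \text{ if $d$ is differentiable there.}
\end{equation}

\begin{lem}[Heintze--Karcher \cite{HK}]
\label{lem:HK}
For every Borel function $h:N\to[0,\infty)$,
\[
\int_N h\leq\int_G h(\gamma_q(s))\,e^{-\lambda s^2/2}\,ds\,dq .
\]
\end{lem}

\begin{proof}
Let $J(q,s)$ be the Jacobian of the smooth map $(q,s)\mapsto\gamma_q(s)$. A shortest geodesic
from $\oM$ to a point of $N\setminus\oM$ starts on $M$, by Lemma \ref{lem:nearest}, and is
normal to $M$. So the image of $G$ is $N\setminus\oM$, which has full measure. The area
formula gives $\int_Nh\leq\int_Gh(\gamma_q(s))J(q,s)\,ds\,dq$.

Fix $(q,s_0)\in G$. As $\gamma_q$ minimizes the distance from $M$ up to time $s_0$, it has no
focal point before $s_0$. On $[0,s_0)$, the Riccati equation for the shape operators $S(s)$ of
the local parallel hypersurfaces \cite[Chapter 3]{Gray} gives
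\[
\partial_s^2\log J=-|S|^2-\Ric_N(\dot\gamma_q,\dot\gamma_q)\leq-\lambda .
\]
At $s=0$ we have $J=1$, and $\partial_s\log J=0$ by minimality. Integrating twice and letting
$s\uparrow s_0$, we get $J(q,s_0)\leq e^{-\lambda s_0^2/2}$.
\end{proof}

\section{The cutoff (choice of $\phi$, $B$ and $\tau$)}
\label{sec:phi}

The next lemma is where $n\geq2$ enters the proof of Theorem \ref{thm:compare}.

\begin{lem}
\label{lem:phi}
There is a smooth function $\phi:N\to[0,1]$ that vanishes on a non-empty open subset $B$ of
$M$ and satisfies
\[
\tau:=\int_M\Big(\frac{\lambda}{16}\phi^2-|\nabla\phi|^2\Big)\,d\Hn>0 .
\]
\end{lem}

\begin{proof}
Fix $p\in M$ and let $R=\dist(\cdot,p)$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ set
$\phi_\delta=\chi(\log R/\log\delta)$, with $\phi_\delta(p)=0$. This function is smooth, equals
$0$ on $B_{\delta^2}(p)$ and equals $1$ outside $B_\delta(p)$. Moreover
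$|\nabla\phi_\delta|\leq C/(R|\log\delta|)$.

For small $r$ we have $\Hn(M\cap B_r(p))\leq Cr^n\leq Cr^2$. The region
$\{\delta^2\leq R\leq\delta\}$ is covered by $O(|\log\delta|)$ dyadic annuli, and each
contributes at most $C|\log\delta|^{-2}$ to $\int_M|\nabla\phi_\delta|^2$. So this integral
tends to $0$ as $\delta\to0$, while $\int_M\phi_\delta^2\to\Hn(M)>0$. Take $\phi=\phi_\delta$
and $B=M\cap B_{\delta^2}(p)$ with $\delta$ small.
\end{proof}

\section{Level sets of $d-a\phi$ (choice of $a$)}
\label{sec:level}

\begin{Prop}
\label{prop:key}
Let $f=d-a\phi$. If $a>0$ is small enough, then for every continuous $g:\R\to[0,\infty)$
\[
\int_N g(f)\,\frac{1+|\nabla f|^2}{2}\ \leq\ \big(2\Hn(M)-\tau a^2\big)\int_\R g .
\]
\end{Prop}

\begin{proof}
Let $K$ be a Lipschitz constant for $|\nabla\phi|^2$ on $N$, and take $a\leq 1$ with
$a\max_N|\nabla\phi|\leq\frac12$. For $q=(y,\nu)\in\tM$ and $s\geq0$ define
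\[
f_q(s)=s-a\phi(\gamma_q(s)),\qquad\text{so that}\qquad
f_q'=1-a\langle\nabla\phi,\dot\gamma_q\rangle\in\big[\tfrac12,\tfrac32\big].
\]
Thus $f_q$ is an increasing diffeomorphism from $(0,\infty)$ onto $(-a\phi(y),\infty)$, and
\begin{equation}
\label{eq:height}
0\leq f_q(s)+a\phi(y)\leq 2s .
\end{equation}

\textit{Pointwise bound.} Let $(q,s)\in G$ and suppose that $d$ is differentiable at
$x=\gamma_q(s)$. Then $f(x)=f_q(s)$, and $\nabla f(x)=\dot\gamma_q(s)-a\nabla\phi(x)$ by
(\ref{eq:gradd}). Expanding the square,
\begin{equation}
\label{eq:identity}
\frac{1+|\nabla f(x)|^2}{2}=f_q'(s)+\frac{a^2}{2}|\nabla\phi(x)|^2 .
\end{equation}
Since $f_q'\geq\frac12$ and $\dist(x,y)\leq s$, the right-hand side is at most
\[
f_q'(s)\big(1+a^2|\nabla\phi(x)|^2\big)\leq
f_q'(s)\exp\big(a^2|\nabla\phi(y)|^2+a^2Ks\big).
\]
By Young's inequality and (\ref{eq:height}),
\[
a^2Ks-\frac{\lambda s^2}{2}\ \leq\ \frac{a^4K^2}{\lambda}-\frac{\lambda s^2}{4}
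\ \leq\ \frac{a^4K^2}{\lambda}-\frac{\lambda}{16}\big(f_q(s)+a\phi(y)\big)^2 .
\]
Altogether,
\begin{equation}
\label{eq:pointwise}
\frac{1+|\nabla f(x)|^2}{2}\,e^{-\lambda s^2/2}\leq w\big(y,f_q(s)\big)\,f_q'(s),
\end{equation}
where
\[
w(y,r)=\exp\Big(a^2|\nabla\phi(y)|^2-\frac{\lambda}{16}\big(r+a\phi(y)\big)^2
+\frac{a^4K^2}{\lambda}\Big).
\]

\textit{Integration.} Apply Lemma \ref{lem:HK} to $h=g(f)(1+|\nabla f|^2)/2$, with $h=0$ on
the null set where $d$ is not differentiable. Use (\ref{eq:pointwise}), enlarge $G$ to
$\tM\times(0,\infty)$ and substitute $r=f_q(s)$. This gives
\[
\int_Nh\leq\int_{\tM}\int_{-a\phi(y)}^{\infty}g(r)\,w(y,r)\,dr\,dq=\int_\R g(r)A(r)\,dr,
\]
where
\[
A(r)=2\int_{\{y\in M:\ r+a\phi(y)>0\}}w(y,r)\,d\Hn(y).
\]

\textit{Bound on $A$.} Below, $C$ denotes constants independent of $a$, $r$ and $y$. If
$r\leq0$, the domain of integration misses $B$, and $w\leq1+Ca^2$. Hence
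\[
A(r)\leq 2\Hn(M)-2\Hn(B)+Ca^2 .
\]
If $r>0$, then $(r+a\phi)^2\geq a^2\phi^2$. Expanding the exponential, we find
$w(\cdot,r)\leq 1+a^2\big(|\nabla\phi|^2-\frac{\lambda}{16}\phi^2\big)+Ca^4$. Hence
\[
A(r)\leq 2\Hn(M)-2\tau a^2+Ca^4 .
\]
As $\Hn(B)>0$ and $\tau>0$, both bounds are at most $2\Hn(M)-\tau a^2$ for small $a$.
\end{proof}

\section{Proofs of Theorems \ref{thm:compare}, \ref{thm:mult1} and \ref{thm:two-sided}}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Fix $a$ and $f$ as in Proposition \ref{prop:key}, and let $\eps>0$ be arbitrary. Define $u_t$
by (\ref{eq:path}), with $u_{\pm\infty}=\pm1$. The function $f$ is bounded and Lipschitz, and
$\Het$, $\Het'$ extend continuously to $[-\infty,+\infty]$, the latter by $0$. So $u_t$ and
\[
\nabla u_t=-\frac1\eps\,\Het'\Big(\frac{t-f}{\eps}\Big)\nabla f
\]
depend continuously on $t\in[-\infty,+\infty]$ in $L^\infty(N)$. After reparametrization,
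$u_t$ is therefore admissible in (\ref{eq:ceps}). Its endpoints have zero energy. For $t\in\R$,
the relation $W(\Het)=\frac12(\Het')^2$, Proposition \ref{prop:key} with
$g(r)=\rho_\eps(t-r)$, and (\ref{eq:rho}) give
\[
\Ece(u_t)=\int_N\rho_\eps(t-f)\,\frac{1+|\nabla f|^2}{2}\leq 2\Hn(M)-\tau a^2 .
\]
Thus $c_\eps\leq2\Hn(M)-\tau a^2$, and $\tau a^2>0$ does not depend on $\eps$.
\end{proof}

The multiplicity and two-sidedness statements are now deduced as in \cite{Bel}.

\begin{proof}[Proof of Theorem \ref{thm:mult1}]
Let $V$ be a limit varifold and $M$ a connected component of $\reg V$. We first check the
hypotheses of Theorem \ref{thm:compare}. The compact set $Z=\oM\setminus M$ lies in $\sing V$,
so $\dim Z\leq n-7$ by (V2). Around a point of $M$, stability holds in every small enough
ball, by the Poincar\'e inequality. Around $x\in Z$ it follows from (V3), because a compact
subset of $M$ stays away from $x$.

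For stationarity, let $\eta\in(0,1)$. Since $\mathcal{H}^{n-1}(Z)=0$, we can cover $Z$ by
finitely many balls of radii $r_k$ with $\sum r_k^{n-1}<\eta$. Let $\zeta$ be the minimum of
the $r_k^{-1}$-Lipschitz cutoffs that vanish on these balls and equal $1$ outside the doubled
balls. The monotonicity formula gives $\|V\|(B_r(x))\leq Cr^n$, so
$\int_M(1-\zeta)+|\nabla^M\zeta|\leq C\eta$. For any smooth vector field $X$ on $N$, the field
$\zeta X|_M$ has compact support in $M$, so $\int_M\dv_M(\zeta X)=0$ by minimality. Letting
$\eta\to0$, we get $\int_M\dv_MX=0$.

By (V1) and Theorem \ref{thm:compare}, we conclude that
\[
\|V\|(N)<2\Hn(M)\qquad\text{for every component $M$ of }\reg V .
\]
This fails for a component of multiplicity at least $2$. If there were two distinct
components, it would fail for the one of smaller area. Hence $\reg V$ is connected and
$V=|\reg V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-sided}]
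Each point of $M=\reg V$ has a neighbourhood that $M$ divides into two connected sides, on
each of which $v_\infty$ is constant. The multiplicity is odd, so by (V4) almost every point
of $M$ lies on the reduced boundary of $\{v_\infty=1\}$. The two constants are therefore
different. The unit normal pointing to the side where $v_\infty=1$ is then defined and
continuous on all of $M$.
\end{proof}

\end{document}
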